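\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\title{Recovering the density from a nearest-neighbor graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample $n$ points independently from a density $p$ on a domain in $\R^d$, and draw an arrow from each point to its $k$ nearest neighbors. Von Luxburg and Alamgir asked whether $p$ can be recovered from the resulting unweighted graph. The published guarantees require $k$ to grow like a power of $n$. We show that for $d\ge3$ a constant $k$, depending only on $d$, is enough. A polynomial-time algorithm recovers the density up to a constant factor on the giant component, uniformly on compact subsets of the domain and at a polynomial rate. Following Dubin, Gorski and Michelen, we use first-passage percolation to turn graph distances into coordinates on nearly Euclidean patches, and then glue the patches. These coordinates do not determine the density by themselves. We use them in a multiscale averaging scheme that extracts a drift of size $n^{-1/d}$ from noise of constant order.
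\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a bounded connected open set with Lipschitz boundary, and let $X_1,\dots,X_n$ be independent samples from a density $p$ on $D$. The \emph{$k$-nearest-neighbor graph} $G$ has an arrow $i\to j$ when $X_j$ is one of the $k$ sample points closest to $X_i$. Von Luxburg and Alamgir \cite{vLA} posed the following problem: given only the adjacency matrix $A$ of $G$, can one estimate the values $p(X_i)$? Dilating $D$ does not change $G$, so the goal is to find these values up to a common factor.

Every out-degree equals $k$. The graph distance approximates the metric $p^{2/d}|dx|^2$ \cite{AvL}, but this metric does not determine $p$: moving the sample by a M\"obius transformation preserves the metric and changes the density. What distinguishes the two samples is a small bias of the arrows towards higher density. This bias has relative size $(k/n)^{1/d}$, while the noise at a vertex has relative size $k^{-1/2}$. The bias is therefore visible at a single vertex only when $k\gg n^{2/(d+2)}$, and up to logarithms this is the condition under which the problem has been solved \cite{vLA,HSJ}.

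We show that in dimensions three and higher $k$ need not grow at all. Let $\cC$ be the set of vertices whose component in $G$, ignoring directions, has at least $\sqrt n$ vertices.

\begin{thm}\label{thm:main}
For each $d\ge3$ there are $k_0=k_0(d)$ and $c=c(d)>0$ so that the following holds for every fixed $k\ge k_0$. There is a randomized polynomial-time algorithm, depending only on $d$ and $k$, which takes $A$ as input and outputs positive numbers $\hat p(i)$. For every $D$ as above, every density $p$ that is positive and $C^4$ on $\overline D$, and every compact $D_0\subset D$, with probability tending to $1$ we have
\[
\left|\log\frac{\hat p(i)}{\hat p(j)}-\log\frac{p(X_i)}{p(X_j)}\right|\le n^{-c}\qquad\text{for all $i,j\in\cC$ with $X_i,X_j\in D_0$.}
\]
\end{thm}

A restriction to large components is unavoidable. For fixed $k$ there are isolated cliques on $k+1$ vertices throughout $D$, and exchanging two of them does not change $G$. We make no claim for $d=2$, where the bias has the same order $n^{-1/2}$ as the noise averaged over the whole sample. Our $k_0$ is not explicit.

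Once the density is known, graph distances give Euclidean distances at mesoscopic range. Throughout we write $L=(n/k)^{1/d}$.

\begin{cor}\label{cor:dist}
In the setting of Theorem \ref{thm:main} one can also compute numbers $\hat d(i,j)$ with the following property. With probability tending to $1$, there is $C_n>0$ so that $\hat d(i,j)=C_n|X_i-X_j|(1+o(1))$ uniformly over $i,j\in\cC$ with $X_i,X_j\in D_0$ and $L^{-1/2}\le|X_i-X_j|\le L^{-1/3}$.
\end{cor}

\subsection{Earlier work}

Von Luxburg and Alamgir \cite{vLA} proposed to estimate $\nabla\log p$ from local asymmetries of $G$ and to integrate along paths. Hashimoto, Sun and Jaakkola \cite{HSJ} used the stationary distribution of the random walk on $G$, whose drift had been studied in \cite{THJ}. They proved consistency in every dimension for $k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}$, under an equicontinuity hypothesis on the stationary distribution. The same condition on $k$ appears in the work of Terada and von Luxburg \cite{TvL} on recovering the points; see also the discussion in \cite{AC}. The simulations in \cite{HSJ} succeed for $k$ of order $\log n$ and even for $k=50$, far outside the range of their theorem. Theorem \ref{thm:main} shows that recovery is possible at constant degree, although with a different estimator and a smoother density.

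Our starting point is the recent work of Dubin, Gorski and Michelen \cite{DGM}, who show that the giant component of a random geometric graph of bounded average degree converges to the underlying manifold. They compare small patches with a homogeneous Poisson process, apply a shape theorem from first-passage percolation on each patch, and glue the results. We adopt this strategy. Our shape theorem uses methods from \cite{Kes,Tal,GM,HN}. The idea of reading a drift from the antisymmetric part of an adjacency matrix appears in \cite{PM}. The observation that a conformal map changes few edges of a Poisson proximity graph goes back to Benjamini and Schramm \cite{BS}.

\subsection{The algorithm}\label{sec:alg}

Let $\omega_d$ be the volume of the unit ball and set $\nu_0=k/\omega_d$. We will choose large constants $\lambda$, then $\ell_1$, then $k_0$, all depending only on $d$. Define
\[
\alpha=\frac1{100d^2},\qquad \ell_{j+1}=\ell_j^{1+\alpha},\qquad J=\max\{j:\ell_j\le L^{2/d-\alpha}\},\qquad \ell_*=L^{2/d+2d\alpha}.
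\]
Note that $\ell_J\ge L^{2/d-2\alpha}$ and $\ell_*\le L^{0.68}$. Fix a smooth non-increasing function $\theta$ on $[0,\infty)$ which equals $1$ near $0$ and is positive exactly on $[0,1)$. Put
\[
\Theta(t)=t^{-1}\int\theta(|w|)\,\partial_{w_1}\theta(|w-te_1|)\,dw .
\]
Pairing each point with its mirror image in the hyperplane $w_1=t$ shows that $\Theta>0$ on $(0,2)$. The algorithm also uses two positive numbers $\mu$ and $\tau$, which depend only on $d$ and $k$ and are defined in Propositions \ref{prop:shape} and \ref{prop:mean}.

\begin{enumerate}[1.]
\item Independently color each vertex red with probability $\lambda/\nu_0$ and blue with probability $\lambda/\nu_0$, and leave it uncolored otherwise. Let $H$ be the graph on the red vertices in which $x,y$ are adjacent if $x\to y$ or $y\to x$. Write $d_H$ for its graph distance.
\item For blue $x$, let $P_x$ be the uniform distribution on its red out-neighbors. Call a pair of blue vertices \emph{admissible} if both have red out-neighbors and all of these lie within $d_H$-distance $4$ of each other. Define the antisymmetric matrix
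\[
F_0(u,v)=\sum_{(x,y)\text{ admissible}}(A_{xy}-A_{yx})P_x(u)P_y(v).
\]
\item For red $x$, let $K_\ell(x,\cdot)$ be the probability vector proportional to $\theta(d_H(x,\cdot)/\ell)$ if the $H$-component of $x$ has at least $\ell$ vertices, and let it be zero otherwise. Set $F_{j+1}=K_{\ell_{j+1}}^TF_jK_{\ell_{j+1}}$.
\item Call red $a,b$ a \emph{test pair} if $\ell_*/2\le d_H(a,b)\le\ell_*$. For each test pair compute
\[
T(a,b)=\sum_{x,y}F_J(x,y)\,\theta\Big(\frac{d_H(a,x)}{\ell_*}\Big)\theta\Big(\frac{d_H(b,y)}{\ell_*}\Big),\qquad Y(a,b)=\frac{T(a,b)}{\tau(\ell_*/\mu)^{d-2}\,\Theta(d_H(a,b)/\ell_*)},
\]
and truncate $Y(a,b)$ at $\pm\ell_*L^{-1}\log L$.
\item By linear programming, find $\varphi$ minimizing $\sum|\varphi(b)-\varphi(a)-Y(a,b)|$, where the sum is over test pairs. For a vertex $i$, let $i^*$ be a vertex closest to $i$ in $G$, ignoring directions, among those in $H$-components with at least $\ell_*$ vertices. Let $\log\hat p(i)$ be the median of $\varphi$ over the $d_H$-ball of radius $L^{1-c_1}$ around $i^*$, where $c_1=c_1(d)>0$ is small.
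\end{enumerate}

\subsection{Proof outline and structure of the paper}

We think of $F_0$ as a flow, and we measure lengths in units of the nearest-neighbor radius. The mean flux of $F_0$ is proportional to $\nabla\log p$, which has size $1/L$, and its fluctuations have constant order. To average the flow we need to know the directions of its edges. These can only be estimated from the graph, and the errors are correlated with the flow itself. The main task is to show that this correlation neither overwhelms nor cancels the signal.

Each multiplication by $K_\ell$ spreads the flow over a larger scale. By the shape theorem of Section \ref{sec:patch}, it nearly preserves the flux while reducing the noise at the central limit rate. In a homogeneous process, the error in the flux would have mean zero by symmetry. In Section \ref{sec:reflect} we construct an approximate symmetry of the inhomogeneous process, which changes only a fraction $O(1/L)$ of the edges. We also bound the effect of those edges on graph distances.

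In Section \ref{sec:scales} we deduce that the step at scale $\ell$ changes the mean flux by $O(\ell^{-c}/L)$, which is summable over the scales. In Section \ref{sec:mean} we compute the mean flux at the first scale and find that it is non-zero. Here the coloring is useful: for large $k$, the graph $H$ is close to a supercritical random geometric graph that is independent of the noise in the blue edges. Finally, Section \ref{sec:global} shows that $Y(a,b)$ estimates the increment of $\log p$ from $a$ to $b$, and glues these estimates together.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patches}

A \emph{patch} is a Poisson process $X$ on $\R^d$ of intensity $\nu=\nu_0e^\sigma$, colored as above, where for some constant $M$
\[
\sigma(0)=0,\qquad|\sigma|\le ML^{-1/4}\text{ on }\R^d,\qquad|\nabla^i\sigma|\le ML^{-i}\text{ on }B(0,L^{3/4})\quad(1\le i\le4).
\]
The patch is \emph{homogeneous} if $\sigma=0$. The red and blue points each have intensity close to $\lambda$. The distance $r(x)$ from $x$ to its $k$-th nearest neighbor has exponential tails uniformly in $k$, and it is close to $1$ when $k$ is large. We work in a patch until Section \ref{sec:glue}, and we always take $L$ large in terms of $k$ and $M$.

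Unless we say otherwise, constants depend only on $d$ and $\lambda$, and in particular \emph{not on $k$, $M$ or $\ell_1$}. When working at a scale $\ell$, we write $\Lambda$ for a quantity bounded by $C(\log\ell)^C$, which may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C_N\ell^{-N}$ for every $N$. We write $X^+$ for any configuration equal to $X$, or to $X$ with one extra colored point. For a matrix $F$ and a function $g$ of two points, put $F(g)=\sum_{x,y}F(x,y)g(x,y)$.

We use the Mecke formula $\E\sum_{y\in X}f(y,X)=\int\E f(y,X\cup\{y\})\,\nu(y)\,dy$; see \cite[Theorem 4.1]{LP}. We also use the following form of Talagrand's inequality \cite{Tal}, \cite[Theorem 2.29]{JLR}. Let $f$ be a function of independent variables that changes by at most $b$ when one variable changes. Suppose that whenever $f\le r$, the values of some $\psi$ variables force $f\le r$. Then $\P(f\le r)\,\P(f\ge r+t)\le\exp(-t^2/(4b^2\psi))$.

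\subsection{The giant component}

\begin{lem}\label{lem:tame}
For $\lambda$ and $k$ large, $H$ has a unique infinite component $\Gamma$. In any given ball of radius $\ell^3$, w.o.p.\ the following hold for all $X^+$.
\begin{enumerate}[(a)]
\item Edges of $G$ have length at most $\Lambda$. Unit cubes contain at most $\Lambda$ colored points and at most $k\Lambda$ points.
\item Every point is within distance $\Lambda$ of $\Gamma$. Finite components of $H$ have diameter at most $\Lambda$. Every path in $G$ of diameter at least $\Lambda$ has a vertex in or adjacent to $\Gamma$.
\item For $x,y\in\Gamma$ we have $d_H(x,y)\le C|x-y|+\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Poisson tail bounds. Tile $\R^d$ by cubes of diameter $0.1$. Call a cube good if it contains a red point and the ball of radius $0.6$ around its center contains fewer than $k$ points. In every $X^+$, a point of a good cube has arrows to all points within distance $1/2$.

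Goodness has finite range of dependence and probability close to $1$, so it dominates Bernoulli percolation with parameter close to $1$ \cite{LSS}. By the Peierls argument and \cite{AP}, there is an infinite cluster of good cubes with the following two properties w.o.p.\ in our ball. It meets every curve of diameter at least $\Lambda$, and its intrinsic distances are at most $C|x-y|+\Lambda$. The red points of this cluster lie in a single component $\Gamma$.

Suppose $x\to y$ and the segment $[x,y]$ meets a good cube at a point $w$. If $|w-y|>0.1$, then the cube lies in $B(x,|x-y|)$, so $x$ has arrows to all its points. Otherwise the points of the cube have arrows to $y$. In both cases $x$ or $y$ is equal or adjacent to a red point of the cube. This gives (b), and hence uniqueness. It also shows that every $x\in\Gamma$ is joined to the cluster by a path that stays within distance $\Lambda$ of $x$. By (a) this path may be taken to have at most $\Lambda$ vertices, which gives (c).
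\end{proof}

\begin{lem}\label{lem:reroute}
Suppose $H$ and $\tilde H$ satisfy (a)--(c) in a region containing a path $\pi$ of $H$. If the endpoints $x,y$ of $\pi$ lie in the giant $\tilde\Gamma$ of $\tilde H$, and $i$ edges of $\pi$ are missing from $\tilde H$, then $d_{\tilde H}(x,y)\le|\pi|+i\Lambda$.
\end{lem}

\begin{proof}
Let $u,v$ be consecutive visits of $\pi$ to $\tilde\Gamma$, with $i'\ge1$ missing edges between them. Between missing edges the path stays in finite components of $\tilde H$. Hence $|u-v|\le i'\Lambda$, and (c) gives $d_{\tilde H}(u,v)\le i'\Lambda$.
\end{proof}

\section{Graph distances on a patch}\label{sec:patch}

The goal of this section is a shape theorem with a power-saving error.

\begin{prop}\label{prop:shape}
There are $\mu,\vartheta\in[1/C,C]$, depending only on $d,\lambda,k$, with the following property. For $\ell\le L$ and any given ball of radius $\ell^2$, w.o.p.\ for all $X^+$:
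\begin{enumerate}[(i)]
\item $\big|d_H(x,y)-\mu|x-y|\big|\le\ell^{0.9}$ for all $x,y\in\Gamma$ in the ball with $|x-y|\le\ell\log\ell$;
\item each cube of side $\ell^{0.9}$ from a fixed tiling of the ball contains $\vartheta\ell^{0.9d}(1+O(\ell^{-0.1}))$ vertices of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u\in\R^d$ let $u^*$ be the nearest vertex of $\Gamma$, and put $\Delta(u,v)=d_H(u^*,v^*)$. Lemma \ref{lem:tame}, applied at all large scales, bounds the moments of $\Delta(u,v)/(1+|u-v|)$.

\emph{Concentration.} Let $|u-v|\le\ell\log\ell$, and fix a large value $\Lambda_0$ of $\Lambda$ for which Lemma \ref{lem:tame} holds. Let $\mathsf t$ be the least cost of a sequence of steps from $u$ to $v$. An edge of $H$ of length at most $\Lambda_0$ costs $1$, and any other step, called a jump, costs $\Lambda_0^2(1+\text{length})$. Thus $\mathsf t\le\Lambda\ell$ always.

Suppose Lemma \ref{lem:tame} holds. An excursion away from $\Gamma$ with $i$ jumps of total length $w$ moves a distance at most $w+i\Lambda_0$. By (c) it can be replaced by a path in $H$ at no extra cost. Hence $|\mathsf t-\Delta(u,v)|\le\Lambda$ w.o.p.

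The presence of an edge of length at most $\Lambda_0$ depends only on the points within distance $\Lambda_0$ of its ends. Changing $X$ in a unit cube therefore changes $\mathsf t$ by at most $\Lambda$, since we can jump across the affected region. An upper bound on $\mathsf t$ is forced by the $\Lambda\ell$ unit cubes near the edges of an optimal sequence. Talagrand's inequality now gives $\Delta(u,v)=\E\Delta(u,v)+O(\ell^{0.55})$ w.o.p. By a union bound over lattice points and (c), this holds for all such $u,v$ in the ball at once.

\emph{The homogeneous case.} By isotropy $\E\Delta(u,v)=h(|u-v|)$ for some function $h$. This function is subadditive, so $h(t)\ge\mu t$ with $\mu=\lim h(t)/t\le C$. A geodesic from $0^*$ to $(2te_1)^*$ leaves $B(0,t-\Lambda)$ before it enters $B(2te_1,t-\Lambda)$ for the last time. By concentration, $h(2t)\ge2h(t)-Ct^{0.55}$. Iterating gives $h(t)\le\mu t+Ct^{0.55}$. Since $h(t)\ge t/\Lambda$ by (a), taking $t$ to be a large constant shows $\mu\ge1/C$.

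\emph{General patches.} A patch is obtained from a homogeneous one by independently deleting and inserting points, and conversely. The intensity of altered points is $O(kML^{-1/4})$, which is at most $\ell^{-1/5}$. The expected number of altered points within distance $\Lambda$ of a geodesic of the starting process is thus at most $\Lambda\ell^{4/5}$. Each of them changes at most $\Lambda$ edges of $H$. Lemma \ref{lem:reroute}, used in both directions, gives $|\E\Delta(u,v)-h(|u-v|)|\le\Lambda\ell^{4/5}$. This proves (i) for $X$. Adding one point changes $\Delta$ by at most $\Lambda$, by the same lemma.

For (ii), let $\vartheta$ be the intensity of $\Gamma$ in the homogeneous patch. By Lemma \ref{lem:tame}, membership in $\Gamma$ agrees w.o.p.\ with a property determined within distance $\Lambda$. The coupling above changes the probability of this property by at most $\Lambda\ell^{-1/5}$. Now apply Hoeffding's inequality to $\Lambda$ families of independent unit cubes. Adding a point changes the counts by at most $\Lambda$.
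\end{proof}

We say that a configuration is \emph{regular} at scale $\ell$ when it satisfies the conclusions of Lemma \ref{lem:tame} and Proposition \ref{prop:shape} in the region under discussion. Write $K=K_\ell$ and $K_x=K(x,\cdot)$, and let $\bar x=\sum_aK(x,a)a$ be the barycenter of $K_x$. Set
\[
\bar K(w)=\theta(\mu|w|/\ell)\Big/\Big(\vartheta\int\theta(\mu|w'|/\ell)\,dw'\Big).
\]
In a regular configuration $K_x=0$ for $x\notin\Gamma$. For $x,y,a\in\Gamma$, the vector $K_x$ is supported in $B(x,C\ell)$, and
\begin{equation}\label{eq:K}
K(x,a)=\bar K(x-a)+O(\ell^{-d-0.1}),\qquad\bar x=x+O(\ell^{0.9}),\qquad|K(x,a)-K(y,a)|\le C\ell^{-d-1}d_H(x,y).
\end{equation}
The first two statements follow from (i) and (ii), and the third from the triangle inequality for $d_H$.

The same proofs apply to the \emph{Gilbert graph}, in which the points of a Poisson process of intensity $\lambda$ are joined when they are within distance $1$.

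\section{Reflecting a patch}\label{sec:reflect}

\subsection{An approximate symmetry}

Set $s=L^{2/d-\alpha/2}$. Let $\delta=C(d,M)/L$, where the constant is large enough for the following lemma.

\begin{lem}\label{lem:reflect}
For $z\in B(0,L^{3/4}/2)$ there is a diffeomorphism $\Psi=\Psi_z$ from a neighborhood $W$ of $z$ onto $B(0,L^{2/d-\alpha/4})$ with $\Psi(z)=0$, $D\Psi(z)=I$ and $|D^2\Psi|\le\delta$. The involution $\iota(x)=\Psi^{-1}(-\Psi(x))$ preserves $\nu$. For $x\in B(z,4s)$ there is $\kappa(x)>0$ so that, whenever $|x-y|\le s$,
\[
|\iota x-\iota y|=\kappa(x)\,|x-y|\,\big(1+O(\delta(1+|x-y|))\big).
\]
\end{lem}

\begin{proof}
We use the variable $w=(x-z)/L$. In it, the function $q=\nu/\nu(z)$ has bounded derivatives up to order four. Let $v=\nabla q(0)/d$ and $U(w)=w+(v\cdot w)w-\frac12|w|^2v$. Then $DU$ equals $(1+v\cdot w)I$ plus an antisymmetric matrix of size $O(|w|)$. So $U$ is conformal to first order, and it pushes $q$ forward to a density $\tilde q=1+O(|w|^2)$.

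The map $V(w)=(\int_0^{w_1}\tilde q(t,w_2,\dots,w_d)\,dt,w_2,\dots,w_d)$ pushes $\tilde q$ forward to Lebesgue measure, and $DV=I+O(|w|^2)$. Let $\Psi$ be $V\circ U$, rescaled to the variable $x$. Then $\iota$ preserves $\nu$.

Express the Euclidean metric in the coordinates $\xi=V(U(w))$ and normalize it to have determinant one. The result is $C^3$ and has no linear term, so it is even in $\xi$ up to an error $O(|\xi|^3)$. Since $d\ge3$, we have $|\xi|^3=O(1/L)$ on $W$. Thus $D\iota$ is a similarity up to an error $O(\delta)$. Taylor's formula finishes the proof.
\end{proof}

Extend $\iota$ by the identity outside $W$, so that $\iota X$ has the same law as $X$. A prime will denote an object computed from $\iota X$ and transported back to $X$. For example, $x\to y$ in $G'$ when $\iota y$ is one of the $k$ nearest neighbors of $\iota x$ in $\iota X$. If $g(\iota x,\iota y)=-g(x,y)$, then $\E F_j'(g)=-\E F_j(g)$, and so
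\begin{equation}\label{eq:odd}
\E F_j(g)=\tfrac12\,\E(F_j-F_j')(g).
\end{equation}

A \emph{flip} is an ordered pair $(x,y)$ of colored points, with $x\in B(z,4s)$, that is an arrow of exactly one of $G$ and $G'$. Let $\rho(x,y)$ be the $k$-th smallest distance from $x$ to the points other than $x$ and $y$. Thus $x\to y$ exactly when $|x-y|<\rho(x,y)$. We ignore the event that some radius in $W$ exceeds $L^\alpha$, whose probability is smaller than any power of $L$. By Lemma \ref{lem:reflect}, a flip satisfies
\begin{equation}\label{eq:flip}
\big|\,|x-y|/\rho(x,y)-1\big|\le C\delta(1+\rho(x,y)).
\end{equation}
Given the other points, this confines $y$ to a thin shell. The Mecke formula in $y$ therefore gives, for every non-negative function $Z$ and every region $Q$,
\begin{equation}\label{eq:mecke}
\E\big[Z(X)\cdot\#\{\text{flips with }x\in Q\}\big]\le C\delta\,\E\Big[\sup Z(X^+)\sum_{x\in Q\text{ colored}}(1+r(x))^{d+1}\Big].
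\end{equation}

\subsection{Geodesics do not use too many flips}

A geodesic might prefer the edges that are about to flip. The next lemma limits this preference. It rests on the fact that moving an endpoint of such an edge slightly inward rarely changes the graph. For an arrow $x\to y$, call $u(x,y)=1-|x-y|/\rho(x,y)$ its \emph{slack}.

\begin{lem}\label{lem:slack}
Let $f(x,y)\in[0,1]$ depend only on the abstract graph $H$ with the two marked vertices $x,y$. For $0<\varepsilon\le t\le1/2$ we have
\[
\E\sum f(x,y)\one\{u(x,y)\le\varepsilon\}\le C\,\frac\varepsilon t\,\E\sum f(x,y)+C\varepsilon t\,|Q|,
\]
where both sums are over arrows $x\to y$ between red points with $x\in Q$.
\end{lem}

\begin{proof}
Apply the Mecke formula in $y$. Given $X$ and a red $x\in X$, put $\rho=r(x)$ and $y_u=x+(1-u)\rho e$, where $e$ is a unit vector. Call $(x,e)$ \emph{stable} if the graph $H$ built from $X\cup\{y_u\}$ is the same for all $u\in(0,t]$. For stable pairs $f$ is constant in $u$, so the integral over $(0,\varepsilon]$ is at most $C\varepsilon/t$ times the integral over $(0,t]$. This gives the first term. The unstable pairs contribute at most $C\varepsilon\,\E\sum_x\rho^d\,|\{e:(x,e)\text{ unstable}\}|$.

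For $u\in(0,t]$ the out-neighbors of $x$ do not change, and they include $y_u$. So the presence of the arrow $y_u\to x$ is irrelevant to $H$. Since the radii are $1$-Lipschitz functions of the center, instability requires a red $x'\ne x$ for which
\[
\big||y_0-x'|-r(x')\big|\le t\rho\qquad\text{or}\qquad\big||y_0-x'|-\rho(y_0,x')\big|\le2t\rho .
\]
Put $R=r(x')+2\rho$ in the first case and $R=4\rho$ in the second, where $\rho(y_0,x')\le2\rho$. Then $|x-x'|\le R$. By the law of cosines, the cosine of the angle between $e$ and $x'-x$ lies in an interval of length $CtR/|x-x'|$. As $d\ge3$, the corresponding zone of the unit sphere has measure at most $CtR/|x-x'|$.

In the first case the interval does not depend on $e$, and we integrate over $e$. In the second case we apply the Mecke formula in $x'$ and fix $e$ and $|x-x'|$. This fixes $\rho$, $y_0$ and the interval, and we integrate over the direction of $x'-x$. The function $1/|x-x'|$ is locally integrable and the radii have exponential tails. So each case contributes at most $C\varepsilon t|Q|$.
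\end{proof}

\begin{lem}\label{lem:dK}
Let $\ell\le L^{2/d-\alpha}$, and let $Q\subset B(z,3s)$ be a cube of side $O(\ell)$. Let $\cG$ be the event that $X$ and $\iota X$ are regular at scale $\ell$. Then for $K=K_\ell$,
\[
\E\Big[\one_{\cG}\sum_{x\in Q}\|K_x-K'_x\|_1\Big]\le\delta\Lambda\,\ell^{d}\,\ell^{(d-1)/2}.
\]
\end{lem}

\begin{proof}
On $\cG$, a vertex lying in exactly one of $\Gamma$ and $\Gamma'$ is within distance $\Lambda$ of a flip. For $x$ in both giants,
\[
\|K_x-K_x'\|_1\le C\ell^{-d}\sum_a\big|\theta(d_H(x,a)/\ell)-\theta(d_{H'}(x,a)/\ell)\big|.
\]
By \eqref{eq:mecke}, the terms where $x$ or $a$ lies in only one giant contribute at most $\delta\Lambda\ell^d$ in total. Exchanging $X$ with $\iota X$, it remains to treat pairs $x,a$ in both giants with $d_H(x,a)\le\min(\ell,d_{H'}(x,a))$.

Choose a uniformly random $H$-geodesic for each pair of vertices at $d_H$-distance at most $\ell$. Let $\mathrm{load}(e)$ be the expected number of these geodesics through the edge $e$. By Lemma \ref{lem:reroute}, the remaining terms sum to at most
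\[
\Lambda\ell^{-d-1}\sum_{e\in H\setminus H'}\mathrm{load}(e),
\]
where $e$ ranges over edges within distance $O(\ell)$ of $Q$. On $\cG$, each of these loads is at most $C\ell^{2d}$, and the total load of all edges of $H$ in this region is at most $C\ell^{2d+1}$. By \eqref{eq:flip}, each edge of $H\setminus H'$ comes from an arrow of slack at most $\delta\Lambda$.

Apply Lemma \ref{lem:slack} with $f=\min(1,\mathrm{load}/(C\ell^{2d}))$, $\varepsilon=\delta\Lambda$ and $t=\ell^{-(d-1)/2}$. We have $\E\sum f\le C\ell$, so the lemma gives the bound $\delta\Lambda\ell^{(d+1)/2}$. Multiplying by $\Lambda\ell^{-d-1}\ell^{2d}$ completes the proof.
\end{proof}

\section{Moving from one scale to the next}\label{sec:scales}

We track three quantities: the size of $F_j$, its sensitivity to flips, and its mean flux. A \emph{$j$-block} is a cube of side $\ell_j$. Fix a sufficiently large moment $m=m(d)$ and define
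\begin{align*}
\beta_j(Q)&=\ell_j^{d+1}\sup_{X^+}\max_{x\in Q,\,y}|F_j(x,y)|,&S_j&=\sup_Q\|\beta_j(Q)\|_{L^m},\\
\|F\|_{j,Q}&=\ell_j^{1-d}\sum_{x\in Q}\sum_y|F(x,y)|,&I_j&=\delta^{-1}\sup_{z,Q}\E\|F_j-F_j'\|_{j,Q}.
\end{align*}
Here $Q$ is a $j$-block in $B(z,2s)$ and $z\in B(0,L^{0.7})$.\footnote{Strictly speaking, we start with $Q\subset B(z,3s)$ and $z\in B(0,L^{3/4}/2)$. At step $j$ we shrink the first ball by $O(\ell_{j+1})$ and the second by $O(s)$. The stated ranges survive, because $\sum_{j\le J}\ell_j=o(s)$ and $Js=o(L^{3/4})$.} Let $\zeta\ge0$ be a smooth radial function with integral $1$, supported in the unit ball. The \emph{flux} near $z$ is the vector
\[
\Phi_j(z)=s^{-d}F_j(h_z),\qquad h_z(x,y)=\zeta\Big(\frac{\Psi_zx+\Psi_zy}{2s}\Big)(\Psi_zy-\Psi_zx).
\]

\begin{prop}\label{prop:scales}
Let $\ell_1$ be large, and let $k$ be large in terms of $\ell_1$. For $1\le j\le J$ we have $S_j\le\ell_j^{-d/2+\alpha}$ and $I_j\le C(\log\ell_j)^C$. For $1\le j<J$ we have
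\begin{equation}\label{eq:increment}
|\E\Phi_{j+1}(z)-\E\Phi_j(z)|\le\delta\,\ell_j^{-\alpha/3}.
\end{equation}
\end{prop}

\subsection{Locality and averaging}

For $j\ge1$, the matrix $F_j$ is supported on pairs with $d_H(x,y)\le3\ell_j$ in components with at least $\ell_j$ vertices. The row $F_j(x,\cdot)$ depends only on the subgraph induced by the colored vertices within $O(\ell_j)$ steps of $x$. In a regular configuration, then, $F_j$ is supported on pairs in $\Gamma$ with $|x-y|\le C\ell_j$, and $\|F_j\|_{j,Q}\le C\beta_j(Q)$.

We first explain why exceptional events can be discarded. Let $R$ be the least integer such that, within distance $CR^2\ell_j$ of $Q$ and for both $X$ and $\iota X$, every ball of radius $R$ contains more than $k+1$ points and every unit cube contains at most $R$ colored points. Then $\P(R>t)\le(t\ell_j)^Ce^{-ct}$. In every $X^+$, the edges in this region have length $O(R)$. So the rows of $F_j$ indexed by $Q$ are determined within distance $O(R\ell_j)$ of $Q$, and the sum of their absolute values is at most $(R\ell_j)^C$. They can differ from the rows of $F_j'$ only if there is a flip within that distance, apart from the event $R>L^{\alpha/10}$, which is rarer than any power of $L$.

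Now consider a property which, with probability $1-\varepsilon$, holds for all $X^+$. By Cauchy--Schwarz and \eqref{eq:mecke}, the event that it fails contributes at most
\begin{equation}\label{eq:negligible}
C\ell_j^C\varepsilon^{1/(2m)}\ \text{ to }S_j,\qquad C\ell_j^C\varepsilon^{1/2}+O(L^{-N})\ \text{ to }I_j,
\end{equation}
where the exponent $C$ does not depend on $m$. The same holds with weights $|x-y|$ inserted. Hence, up to errors $O(\ell_j^{-N})$, we may assume that $X$ and $\iota X$ are regular at any scale between $\ell_j$ and $\ell_j^2$. We do so without further comment.

\begin{lem}\label{lem:average}
Let $\ell=\ell_j\le\ell'\le\ell^2$. Let $g$ be deterministic with $|g(x,y)|\le C|x-y|$, and suppose it vanishes unless $x$ lies in a given ball of radius $O(\ell')$. Then
\[
\Big\|\,\ell'^{-d}\sup_{X^+}\big|F_j[X^+](g)-\E F_j(g)\big|\,\Big\|_{L^m}\le\Lambda\,\ell^{d/m}(\ell/\ell')^{d/2}\big(S_j+O(\ell^{-N})\big).
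\]
\end{lem}

\begin{proof}
Split the sum according to the $j$-block $Q$ containing $x$. There are $O((\ell'/\ell)^d)$ blocks, and each contributes at most $C\ell^d\beta_j(Q)$. After discarding the event $R>\Lambda$ for each block, the contributions fall into $\Lambda$ families of independent variables. The Marcinkiewicz--Zygmund inequality gives the bound for $X^+=X$. An added point affects at most $\Lambda$ blocks, and the maximum of $\beta_j$ over all the blocks has $L^m$ norm at most $C\ell^{d/m}S_j$.
\end{proof}

\subsection{The first scale}

Fix a $1$-block $Q$. As $k\to\infty$, the following event has probability tending to $1$. Within distance $\ell_1^2$ of $Q$, all radii in all $X^+$ lie within $k^{-1/3}$ of $1$, and no distance between colored points of $X$ lies within $3k^{-1/3}$ of $1$. By \eqref{eq:negligible} we may assume this event once $k$ is large.

On this event, every flip and every one-way arrow between colored points of $X^+$ involves the added point. If that point is red, or if there is none, then $F_0$ and $F_0'$ vanish in the region. If it is blue, then $H=H'$ in the region, and $F_0$ and $F_0'$ have total mass at most $\Lambda$.

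Write $K=K_{\ell_1}$. By antisymmetry,
\begin{equation}\label{eq:wedge}
(K^TFK)(a,b)=\sum_{x,y}F(x,y)\,K(x,a)\big(K(y,b)-K(x,b)\big)+\sum_{x}K(x,a)K(x,b)\sum_yF(x,y),
\end{equation}
and the last sum is symmetric in $a,b$, so it disappears when we antisymmetrize. With \eqref{eq:K}, this shows that the entries of $F_1$ and $F_1'$ are at most $\Lambda\ell_1^{-2d-1}$. Thus $S_1\le\Lambda\ell_1^{-d}\le\ell_1^{-d/2}$. Likewise $\|F_1-F_1'\|_{1,Q}\le\Lambda\ell_1^{-d}$, and this difference vanishes unless there is a flip within distance $O(\ell_1)$ of $Q$. So \eqref{eq:mecke} gives $I_1\le\Lambda$.

\subsection{Proof of Proposition \ref{prop:scales}}

Assume the bounds on $S_j$ and $I_j$, where $j<J$. Write $\ell=\ell_j$, $\ell'=\ell_{j+1}$ and $K=K_{\ell'}$.

\emph{Size.} Take lattice points $a_0,b_0$ at distance $O(\ell')$, with midpoint $z$, and put $w=(a_0-b_0)/2$. Define $\phi_\pm(x)=\bar K(\Psi_zx\mp w)$, so that $\iota$ exchanges $\phi_+$ and $\phi_-$. Let $a,b\in\Gamma$ lie within distance $\sqrt d$ of $a_0,b_0$. By \eqref{eq:K} and Lemma \ref{lem:reflect}, the functions $K(\cdot,a)$ and $K(\cdot,b)$ agree on $\Gamma$ with $\phi_+$ and $\phi_-$ up to $O(\ell'^{-d-0.1})$. Hence
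\[
\ell'^{d+1}F_{j+1}(a,b)=\ell'^{-d}F_j(g)+O\big(\ell'^{0.9}\ell^{-1}\,\bar\beta\big),\qquad g(x,y)=\tfrac12\ell'^{2d+1}\big(\phi_+(x)\phi_-(y)-\phi_-(x)\phi_+(y)\big),
\]
where $\bar\beta$ is the average of $\beta_j$ over the $j$-blocks within distance $O(\ell')$. We have $|g(x,y)|\le C|x-y|$ and $g(\iota x,\iota y)=-g(x,y)$. So \eqref{eq:odd} gives $\ell'^{-d}|\E F_j(g)|\le C\delta(I_j+1)$.

Now apply Lemma \ref{lem:average} and take the maximum over the at most $\ell^{3d}$ choices of $a_0,b_0$. This gives
\[
S_{j+1}\le\Lambda\ell^{4d/m}(\ell/\ell')^{d/2}S_j+\ell^{-0.09}S_j+C\delta(I_j+1)+O(\ell^{-N}).
\]
We have $\ell'^{\alpha}=\ell^{\alpha+\alpha^2}$ and $\delta\ell'^{d/2}\le1$. So the right side is at most $\ell'^{-d/2+\alpha}$, provided $m>8d/\alpha^2$ and $\ell_1$ is large.

\emph{Sensitivity.} Decompose
\begin{equation}\label{eq:split}
F_{j+1}-F'_{j+1}=K^T(F_j-F_j')K+\big(K^TF_j'K-K'^TF_j'K'\big).
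\end{equation}
Consider a pair $(x,y)$ in the support of $F_j-F_j'$. Either one of $K_x,K_y$ vanishes, or else $d_H(x,y)\le C\ell$ and $\|K_x-K_y\|_1\le C\ell/\ell'$. Antisymmetrizing as in \eqref{eq:wedge}, we find that the first term of \eqref{eq:split} contributes at most $CI_j$ to $I_{j+1}$.

For the second term, we may assume that $\beta_j\le\ell^{-d/2+2\alpha}$ on all nearby blocks of $\iota X$. Indeed, by Markov's inequality this fails with probability $O(\ell^{1-\alpha m})$, which is negligible in \eqref{eq:negligible} since $m$ is large. Then
\[
\ell'^{1-d}\sum_{x,y}|F_j'(x,y)|\,\|K_x-K_x'\|_1\le C\ell'^{1-d}\,\ell^{-1}\ell^{-d/2+2\alpha}\sum_x\|K_x-K'_x\|_1,
\]
where $x$ ranges over a cube of side $O(\ell')$. By Lemma \ref{lem:dK}, the expectation of this quantity is at most
\begin{equation}\label{eq:second}
\delta\Lambda\,(\ell'/\ell)\,\ell^{-d/2+2\alpha}\,\ell'^{(d-1)/2}\le\delta\ell^{-0.4}.
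\end{equation}
Up to a constant factor, this bounds the second term of \eqref{eq:split}. Therefore $I_{j+1}\le CI_j+1$. Since $\log\ell_j=(1+\alpha)^{j-1}\log\ell_1$, we conclude that $I_j\le C(\log\ell_j)^C$ for all $j$.

\emph{Flux.} Write $h=h_z$ and $(Kh)(x,y)=\sum_{a,b}K(x,a)K(y,b)h(a,b)$. We have $h(\iota x,\iota y)=-h(x,y)$, so \eqref{eq:odd} gives
\[
2s^d\,\E\big(\Phi_{j+1}(z)-\Phi_j(z)\big)=\E(F_j-F_j')(Kh-h)+\E F_j'(Kh-K'h).
\]
Since $|h(a,b)|\le C\ell'$ on the relevant pairs, \eqref{eq:second} bounds the last term by $Cs^d\delta\ell^{-0.4}$. The same bound covers the pairs in the first term with $x$ or $y$ outside $\Gamma$. Such a vertex lies in $\Gamma'$, and so its rows of $K$ and $K'$ are at $\ell^1$-distance $1$.

Now let $x,y\in\Gamma$ with $|x-y|\le C\ell$. For $a,b$ within distance $O(\ell')$ of $x$ we have $h(a,b)=E_x(b-a)+O(\ell'^2/s)$, where $E_x$ is a bounded matrix. Since $h$ is antisymmetric,
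\[
Kh(x,y)=\sum_{a,b}K(x,a)\big(K(y,b)-K(x,b)\big)h(a,b)=E_x(\bar y-\bar x)+O(\ell\ell'/s).
\]
By \eqref{eq:K}, this equals $h(x,y)+O(\ell'^{0.9}+\ell\ell'/s)$. These pairs therefore contribute at most
\[
Cs^d\delta I_j\big(\ell'^{0.9}/\ell+\ell'/s\big).
\]
As $\ell'/s\le L^{-\alpha/2}\le\ell^{-\alpha/2}$, this proves \eqref{eq:increment}. \qed

\section{The mean flux}\label{sec:mean}

We can now identify the signal.

\begin{prop}\label{prop:mean}
For suitable $\lambda$ and $\ell_1$ and all $k\ge k_0(d)$, there is $\tau=\tau(d,k)>0$ so that
\[
\E\Phi_J(z)=\tau\nabla\sigma(z)+O_{k,M}(L^{-1-c})
\]
for all $z\in B(0,L^{0.7})$, where $c=c(d)>0$.
\end{prop}

In the homogeneous patch, let
\[
Z_j=\sum_{x,y}F_j(x,y)\,\zeta\Big(\frac{x+y}2\Big)(y-x),\qquad\Sigma_R=\sum_{x\in X\cap B(0,R)}x .
\]
The vectors $\Sigma_R$ have independent centered increments in $R$. By the locality discussed before \eqref{eq:negligible}, the matrix $\E[Z_j\otimes\Sigma_R]$ converges as $R\to\infty$, faster than any power of $R/\ell_j$. By isotropy the limit is a scalar matrix $\tau_jI$.

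\subsection{Small scales respond linearly}

\begin{lem}\label{lem:linear}
There are $\gamma,c>0$, depending only on $d$, so that $\E\Phi_j(z)=\tau_j\nabla\sigma(z)+O_{k,M}(L^{-1-c})$ whenever $\ell_j\le L^\gamma$.
\end{lem}

\begin{proof}
Write $\Phi_j(z)=s^{-d}\int F_j(g_w)\,dw$, where $g_w(x,y)=\zeta(\frac{x+y}2-w)h_z(x,y)$. Put $R=L^{2\gamma}$. Outside an event rarer than any power of $L$, the variable $F_j(g_w)$ is determined by $X\cap B(w,R)$. Its moments are bounded by powers of $R$.

On $B(w,R)$, the likelihood ratio of $X$ with respect to the process of constant intensity $\nu(w)$ is
\[
1+\nabla\sigma(w)\cdot\sum_{x\in X\cap B(w,R)}(x-w),
\]
up to an error of $L^2$ norm $O_{k,M}(R^CL^{-2})$. Under a constant intensity, the mean of $F_j$ is a translation-invariant measure on pairs. It is even in $y-x$ by reflection invariance, and odd by antisymmetry, so it vanishes. Thus the constant term contributes nothing.

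The linear term already carries a factor $O(1/L)$. In it we replace $\nu(w)$ by $\nu_0$, $\nabla\sigma(w)$ by $\nabla\sigma(z)$, and $h_z(x,y)$ by $\zeta((w-z)/s)(y-x)$. The resulting error is $O_{k,M}(R^CL^{-1}(L^{-1/4}+s/L+1/s))$. What remains is $\zeta((w-z)/s)\,\tau_j\nabla\sigma(z)$. Integrate over $w$ and take $\gamma$ small.
\end{proof}

\subsection{The response does not vanish}

\begin{lem}\label{lem:positive}
Let $\lambda$ be large. Then for all large $\ell_1$ we have $\liminf_{k\to\infty}\tau_1\ge\lambda^2\omega_d/(2d)$.
\end{lem}

\begin{proof}
We can write $Z_1=\sum(A_{xy}-A_{yx})\Xi(x,y)$, where the sum is over blue pairs and $\Xi$ depends on the arrows between colored points that involve a red point. Let $\Xi^\circ$ be the same quantity computed with the rule that $x\to y$ when $|x-y|\le1$. Let $Z^\circ$ be the sum with $\Xi^\circ$ in place of $\Xi$, restricted to $|x-y|\le2$.

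As $k\to\infty$ with $\ell_1$ fixed, events on which some radius exceeds $2$ contribute $o(1)$ to $\tau_1$. So we may take $R=C\ell_1$ in its definition. Except with probability smaller than any power of $k$, all radii in $B(0,R)$ lie within $k^{-1/2}\log k$ of $1$, and $|\Sigma_R|\le k^{1/2}\log k$. In that case $Z_1\ne Z^\circ$ requires two different colored pairs whose distances are this close to $1$. This has probability $O_{\ell_1}(k^{-1}\log^2k)$. Therefore $\tau_1I=\E[Z^\circ\otimes\Sigma_R]+o(1)$. Since $\P(Z^\circ\ne0)\to0$, we may also drop the colored points from $\Sigma_R$.

Now condition on the colored points, which determine $\Xi^\circ$. Let $n_x$ be the number of colored points other than $x,y$ in $B(x,|x-y|)$. The arrow $x\to y$ is present when this ball contains at most $k-1-n_x$ uncolored points. Their number is Poisson with mean $v=(\nu_0-2\lambda)\omega_d|x-y|^d$. By the Mecke formula,
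\[
\E[A_{xy}\Sigma_R\mid\text{colored points}]=-v\,\P(\mathrm{Poisson}(v)=k-1-n_x)\,x .
\]
As a function of $|x-y|$, the scalar $v\,\P(\mathrm{Poisson}(v)=k-1-n)$ converges weakly to a point mass of weight $1/d$ at $1$. Uniformly in $n\le\log k$, it is $L^1$-close to its value for $n=0$. Applying the Mecke formula to the two blue points and using translation invariance, we obtain
\[
\tau_1I\longrightarrow\frac{\lambda^2}d\int_{S^{d-1}}\E\big[\one_{\cA}\,(\mathfrak c(e)-\mathfrak c(0))\big]\otimes e\;de .
\]
The expectation refers to the Gilbert graph. Here $\cA$ is the event that $(0,e)$ is admissible and the red neighbors of $0$ and $e$ lie in a component with at least $\ell_1$ vertices. The point $\mathfrak c(w)$ is the average of the barycenters $\bar u$ of $K_{\ell_1}(u,\cdot)$ over the red $u$ within distance $1$ of $w$. By isotropy the expectation equals $\mathfrak m e$ for a scalar $\mathfrak m$, so the limit is $(\lambda^2\omega_d\mathfrak m/d)I$. It remains to show that $\mathfrak m\ge1/2$.

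Define $\tilde{\mathfrak c}(w)$ for every $w$ by averaging only over vertices $u\in\Gamma$, and using the nearest vertex of $\Gamma$ if there is none within distance $1$. The field $\tilde{\mathfrak c}(w)-w$ is stationary and integrable, so
\[
\E[\tilde{\mathfrak c}(e)-\tilde{\mathfrak c}(0)]=e .
\]
In a configuration that is regular at scale $\ell_1$, we have $|\bar u-\bar v|\le C_d\,d_H(u,v)$ for $u,v\in\Gamma$. The constant does not depend on $\lambda$. Indeed, it is governed by the ratio between the size of a $d_H$-ball of radius $2\ell_1$ and the normalization of $K$, in which $\mu$ and $\vartheta$ cancel.

Thus $|\tilde{\mathfrak c}(e)-\tilde{\mathfrak c}(0)|\le C_dV$, where $V$ is the $d_H$-diameter of the set of vertices used to define $\tilde{\mathfrak c}(0)$ and $\tilde{\mathfrak c}(e)$. A shortest path in the Gilbert graph visits each cube of diameter $0.1$ at most twice. So the proof of Lemma \ref{lem:tame} bounds $\E V^2$ uniformly for large $\lambda$. Let $\cA_\infty$ be the event that $(0,e)$ is admissible and the red neighbors lie in $\Gamma$. It does not depend on $\ell_1$, and its probability tends to $1$ as $\lambda\to\infty$. Choose $\lambda$ so that $C_d\E[V\one_{\cA_\infty^c}]\le1/4$.

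We always have $|\bar u-u|\le\ell_1$. Hence irregular configurations and the event $\cA\setminus\cA_\infty$ contribute $o(1)$ as $\ell_1\to\infty$. This gives $\mathfrak m\ge3/4-o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean}}

Take a patch with $\sigma(x)=x_1/L$ on $B(0,L^{3/4})$, and let $L\to\infty$ with $j$ fixed. Lemma \ref{lem:linear} and \eqref{eq:increment} give $|\tau_{j+1}-\tau_j|\le C\ell_j^{-\alpha/3}$, where $C$ depends only on $d$. So $\tau=\lim\tau_j$ exists, and $|\tau-\tau_j|\le C\ell_j^{-\alpha/3}$.

Fix $\lambda$ as in Lemma \ref{lem:positive}. Then fix $\ell_1$ so large that $|\tau-\tau_1|\le\lambda^2\omega_d/(8d)$ for all large $k$. By Lemma \ref{lem:positive}, we have $\tau>0$ for all $k\ge k_0$, once $k_0$ is large.

For a general patch, apply Lemma \ref{lem:linear} with the largest $j$ such that $\ell_j\le L^\gamma$. Then sum \eqref{eq:increment} from $j$ to $J-1$. \qed

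\section{From local estimates to Theorem \ref{thm:main}}\label{sec:global}

From now on the multiplicative constants may depend on $k$ and $M$, and later on $p$, $D$ and $D_0$. Exponents depend only on $d$.

\subsection{A two-point estimate}

\begin{prop}\label{prop:local}
In a patch, with probability at least $1-L^{-2d}$, every test pair $(a,b)$ with $|a|\le\ell_*$ satisfies
\[
|Y(a,b)-(\sigma(b)-\sigma(a))|\le\ell_*L^{-1-c}.
\]
\end{prop}

\begin{proof}
Since $m$ is large, Markov's inequality lets us pass from $L^m$ bounds to bounds holding with the required probability, at the cost of a factor $L^{\alpha/2}$. This works simultaneously for all $J$-blocks and all pairs of lattice points in the region. By Proposition \ref{prop:scales}, $S_J\le L^{-1+(d+1)\alpha}$.

Let $a_0,b_0$ be lattice points nearest to $a,b$, and put
\[
\phi_+=\theta(\mu|\cdot-a_0|/\ell_*),\qquad\phi_-=\theta(\mu|\cdot-b_0|/\ell_*),\qquad g(x,y)=\tfrac12\big(\phi_+(x)\phi_-(y)-\phi_-(x)\phi_+(y)\big).
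\]
We approximate $T(a,b)$ in three steps. In each step we state the error divided by $\ell_*^{d-1}$.

First, by Proposition \ref{prop:shape}, replacing $T(a,b)$ by $F_J(g)$ costs at most $CL^{\alpha/2}S_J\,\ell_*^{0.9}/\ell_J$. Second, by Lemma \ref{lem:average}, replacing $F_J(g)$ by its mean costs at most $L^{\alpha}S_J(\ell_J/\ell_*)^{d/2}\le L^{2\alpha}\ell_*^{-d/2}$. Third, let $\xi=\phi_+\nabla\phi_--\phi_-\nabla\phi_+$. For $|x-y|\le C\ell_J$, Taylor's formula gives
\[
g(x,y)=\frac12\int\xi(z)\cdot s^{-d}h_z(x,y)\,dz+O(\ell_Js/\ell_*^2).
\]
So replacing $\E F_J(g)$ by $\frac12\int\xi\cdot\E\Phi_J$ costs at most $CS_J\,s/\ell_*$. With our choice of exponents, each of the three errors is $O(L^{-1-\alpha})$.

By Proposition \ref{prop:mean}, and because $\nabla\sigma=\nabla\sigma(0)+O(\ell_*/L^2)$ on the support of $\xi$,
\[
T(a,b)=\tau\nabla\sigma(0)\cdot\int\phi_+\nabla\phi_-+O(\ell_*^{d-1}L^{-1-c}).
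\]
The integral equals $(\ell_*/\mu)^{d-2}\,\Theta(\mu|a_0-b_0|/\ell_*)\,(b_0-a_0)$. Finally,
\[
\mu|a_0-b_0|=d_H(a,b)+O(\ell_*^{0.9})\qquad\text{and}\qquad\nabla\sigma(0)\cdot(b_0-a_0)=\sigma(b)-\sigma(a)+O(\ell_*^2/L^2).
\]
This proves the claim for $Y$ before truncation, and so the truncation has no effect.
\end{proof}

\subsection{Gluing the patches}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace the sample by a Poisson process of intensity $np$. Conditioning on having exactly $n$ points multiplies failure probabilities by $O(\sqrt n)=O(L^{d/2})$, which the bounds below can absorb. Dilate $D$ by the factor $L$, and let $\Lambda$ refer to the scale $L$. As the boundary is Lipschitz, part (a) of Lemma \ref{lem:tame} holds w.o.p.\ throughout $D$.

Call a point \emph{interior} if it is at distance at least $L^{0.8}$ from the boundary. Around an interior point $x_0$, rescale by the constant factor that makes the intensity at $x_0$ equal to $\nu_0$. The process then agrees on $B(0,L^{3/4})$ with a patch in which $\sigma$ is $\log p-\log p(x_0)$. By (a), the quantities $Y(a,b)$ near $x_0$ agree w.o.p.\ with those of the patch. Take a union bound over $O(L^d)$ patches. We may then assume that they are all regular at scale $\ell_*$, and that Proposition \ref{prop:local} holds for every test pair with $a$ interior.

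We evaluate the objective of step 5 at $\log p$. There are $O(L^d\ell_*^d)$ interior test pairs, and each contributes at most $\ell_*L^{-1-c}$. There are at most $\Lambda L^{d-0.2}\ell_*^d$ other test pairs. Each of those contributes at most $\Lambda\ell_*/L$, by the truncation and (a). The minimizer $\varphi$ does at least as well as $\log p$. So, after decreasing $c$, the error $\epsilon=\varphi-\log p$ satisfies
\begin{equation}\label{eq:lad}
\sum_{\text{test pairs}}|\epsilon(a)-\epsilon(b)|\le L^{d-1-c}\ell_*^{d+1}.
\end{equation}

Fix a connected Lipschitz open set $D_1$ with $D_0\subset D_1$ and $\overline{D_1}\subset D$, and dilate it along with $D$. Cover $D_1$ by grid cubes whose side is a small constant multiple of $\ell_*$. Call a red vertex \emph{large} if its $H$-component has at least $\ell_*$ vertices. By Proposition \ref{prop:shape}, each cube contains a number of large vertices of order $\ell_*^d$. Moreover, for any two equal or adjacent cubes there is a third cube, at distance $O(\ell_*)$, all of whose large vertices form test pairs with all of theirs.

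Let $\epsilon_Q$ be the average of $\epsilon$ over the large vertices of a cube $Q$. Passing through the third cube and using \eqref{eq:lad}, we get
\[
\sum_{Q\sim Q'}|\epsilon_Q-\epsilon_{Q'}|+\ell_*^{-d}\sum_Q\sum_{a\in Q\text{ large}}|\epsilon(a)-\epsilon_Q|\le C(L/\ell_*)^{d-1}L^{-c}.
\]
The $L^1$ Poincar\'e inequality on $D_1$ now gives a constant $\epsilon_0$ with $\sum_a|\epsilon(a)-\epsilon_0|\le CL^{d-c}$, where the sum is over the large vertices in $D_1$. Hence $|\epsilon(a)-\epsilon_0|\le L^{-c/2}$ for all but $O(L^{d-c/2})$ of these vertices.

Take $c_1=c/(4d)$, and let $i\in\cC$ with $X_i\in D_0$. By parts (a) and (b) of Lemma \ref{lem:tame}, the vertex $i^*$ is within distance $\Lambda$ of $X_i$. The $d_H$-ball of radius $L^{1-c_1}$ around $i^*$ lies within distance $\Lambda L^{1-c_1}$ of $X_i$. Chaining part (c) across patches shows that this ball has at least $L^{d-c/4}/C$ vertices. So more than half of them satisfy $|\epsilon(a)-\epsilon_0|\le L^{-c/2}$. The function $\log p$ varies by at most $\Lambda L^{-c_1}$ on the ball. Therefore the median satisfies
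\[
\log\hat p(i)=\log p(X_i)+\epsilon_0+O(\Lambda L^{-c_1}),
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Set $\hat d(i,j)=\hat p(i)^{-1/d}\,d_H(i^*,j^*)$. Apply Proposition \ref{prop:shape} in a patch around $X_i$, at the dyadic scales between $L^{1/2}/C$ and $CL^{2/3}$. In the original coordinates, it gives
\[
d_H(i^*,j^*)=\mu\,(np(X_i)/\nu_0)^{1/d}\,|X_i-X_j|\,(1+o(1)).
\]
Now use Theorem \ref{thm:main}.
\end{proof}

\end{document}
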